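\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZD}{{\mathbb{Z}^d}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\htop}{h_{\mathit{top}}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\mo}{\mathsf{o}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\ml}{\mathsf{l}}

\begin{document}

\title{The entropies of reversible multidimensional cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$. Meyerovitch constructed a surjective, non-injective
cellular automaton (CA) on a $\ZD$ full shift whose topological entropy
is finite and positive, and asked whether an injective example exists.
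Guillon and Zinoviadis later asked which numbers are entropies of
reversible CA. We answer both questions for all $d\ge2$. Over any
alphabet with at least two letters, the entropies of reversible $\ZD$-CA
are exactly $\infty$ and the non-negative numbers which are the lower
limit of a computable sequence of rationals. The same holds for
surjective CA. We also answer another question of Meyerovitch, by
showing that every infinite finitely generated group carries a CA of
finite positive entropy.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The entropy of a cellular automaton measures how much new information
can reach a finite set of cells per unit of time. In dimension two or
more, a large set of cells has a large boundary, and there seems to be
room for any number of independent channels leading into it. This
suggests that the entropy is always zero or infinite, a conjecture
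attributed to Shereshevsky. Meyerovitch \cite{Mey} disproved the
conjecture by constructing, in every dimension, a surjective cellular
automaton of finite positive entropy. His automaton is not injective,
and he asked whether a reversible one can have this property.

If neither surjectivity nor reversibility is required, the possible
entropies are known. By results of Hochman \cite{Hoc} for $d\ge3$ and of
Guillon and Zinoviadis \cite{GZ} for $d=2$, the finite ones are the
non-negative \emph{$\Sigma_2$ numbers}, that is, the lower limits of
computable sequences of rationals. The reversible case is posed as an
open problem in \cite{GZ}. Our main result solves it in every dimension
$d\ge2$.

\begin{thm*}
Let $d\ge2$, let $B$ be a finite set with $|B|\ge2$, and let
$h\in[0,\infty]$. There is a reversible cellular automaton on $B^\ZD$
with topological entropy $h$ if and only if $h$ is a $\Sigma_2$ number
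or $h=\infty$. The automaton can be taken to be a composition of two
involutions.
\end{thm*}

Here is the idea of the construction. Information is moved by
\emph{couriers}, each of which runs back and forth along a path filling
a cube. The cubes form a tree. At level $n$ they have side $2^n$, so a
courier moves information at a rate proportional to $2^{-dn}$, while
about $q_n2^{dn}$ couriers work in parallel. The entropy is therefore
proportional to $\liminf q_n$. A courier can travel from one end of its
path to the other only if its cube contains a correct computation of the
cube's position in the tree. Finally, two copies of the tree cannot add
their capacities, because at high levels their corresponding cubes would
overlap.

Section \ref{sec:background} fixes notation and reviews earlier work. In
section \ref{sec:CA} we construct the automaton and compute its entropy,
assuming that a suitable set of tiles exists. These tiles are built in
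section \ref{sec:tiles}. Section \ref{sec:groups} deals with cellular
automata over other groups, and section \ref{sec:questions} lists some
problems which remain open.

\section{\label{sec:background}Preliminaries and background}

\subsection{Cellular automata}
Let $A$ be a finite set and $\GG$ a countable group, whose elements we
call \emph{cells}. A \emph{cellular automaton} (CA) is a continuous map
$T:A^\GG\to A^\GG$ commuting with left translations. Equivalently,
$(Tx)_g$ is a fixed function of $(x_{g\gamma})_{\gamma\in D}$ for some
finite $D\subset\GG$. A CA is \emph{reversible} if it is bijective, and
is an \emph{involution} if $T^2=\mathrm{id}$. Compositions of two
involutions are known as \emph{time-symmetric} CA \cite{MG}; they are
reversible. Except in section \ref{sec:groups} we take $\GG=\ZD$, with
standard basis $e_1,\dots,e_d$.

\subsection{Entropy}
Logarithms are to base $2$. For a finite set $F\subset\GG$, the
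\emph{history} of $x$ in $F$ of length $t$ is
$((T^ix)_F)_{0\le i<t}$. Let $W(F,t,T)$ be the set of all such
histories. Then
$$h(F,T)=\lim_{t\to\infty}\frac{\log|W(F,t,T)|}{t}
=\inf_{t\ge1}\frac{\log|W(F,t,T)|}{t},\qquad \htop(T)=\sup_Fh(F,T).$$
For a $T$-invariant probability measure $\mu$, the number $h_\mu(F,T)$
is defined in the same way, with the Shannon entropy of the history in
place of $\log|W(F,t,T)|$. In particular, $h_\mu(F,T)\le\alpha$ if the
points of some set of full measure have $O(2^{\alpha t})$ histories in
$F$ of length $t$. We use the variational principle \cite[Chapter
8]{Wal} in the form
$$\htop(T)=\sup\{h_\mu(F,T):\ \mu\text{ ergodic},\ F\text{ finite}\}.$$

\subsection{$\Sigma_2$ numbers}
A real number is $\Sigma_2$ if it equals $\liminf r_i$ for a computable
sequence of rationals $(r_i)$; see \cite{ZW} for equivalent definitions.
The next lemma is known \cite{Hoc}. We include its short proof.

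\begin{lem}\label{lem:necessary}
If a $\ZD$-CA $T$ has finite entropy $h$, then $h$ is $\Sigma_2$.
\end{lem}

\begin{proof}
The numbers $h_n=h([-n,n]^d,T)$ increase to $h$. Fix an integer $K>h+1$
and consider the pairs $(n,r)$ with $n\ge1$, $r\in\frac1n\ZZ$ and
$h_n<r\le K$. Since $|W(F,t,T)|$ is computable and $h_n$ is an infimum
over $t$, an algorithm can list these pairs without repetition. Each $n$
occurs finitely many times, and at least once with $r\le h_n+\frac1n$.
Hence the second coordinates have lower limit $h$.
\end{proof}

\subsection{The realization problem}
For $d\ge2$, several natural assumptions do exclude finite positive
entropy. Morris and Ward \cite{MW} proved this for linear CA, and
Castronuovo, Dennunzio, Kari and Margara \cite{CDKM} recently proved it
for all CA which are group endomorphisms. The example of Meyerovitch
\cite{Mey} is an automaton of Kari \cite{Kar94}, which adds neighboring
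symbols along a Hilbert path. It is also shown in \cite{Mey} that the
entropies of surjective $\ZD$-CA are dense in $[0,\infty)$.

The characterizations in \cite{Hoc,GZ} concern arbitrary CA. In
\cite{GZ}, a configuration which does not have the intended form is
erased by a spreading state. A surjective $\ZD$-CA cannot do this, so
for our purpose the entropy of every faulty configuration has to be
controlled. In dimension one, Hotanen \cite{Hot} showed that it is
undecidable whether a reversible CA has zero entropy.

Several of our ingredients come from earlier work. Letting information
move only along locally valid paths of a fixed tiling is the method of
\cite{Kar94,Mey}. Dividing the entropy among many slow channels is an
idea used in \cite{GZ}. Arrows which keep moving heads apart, with
reversal of a head at an obstacle, appear in Kari and Ollinger
\cite{KO}. We draw Turing machine computations with tiles in the
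classical way \cite{Rob}, and blocks which store and check their own
coordinates are used by Durand, Romashchenko and Shen \cite{DRS}. The
change of alphabet is an instance of the marker method \cite{Hed}.

\section{\label{sec:CA}Reversible $\ZD$ CA with prescribed entropy}

Fix $d\ge2$ and a $\Sigma_2$ number $h=\liminf r_i\ge0$. Choose an
integer $K>h$. Take a Turing machine which prints the rationals
$\min\{1,\max\{0,r_i/K\}\}$ one after another, and let $q_n$ be the last
one it has finished printing after $n$ steps, or $0$ if there is none.
Then $q_n\in[0,1]$ is computable in time polynomial in $n$, and
\begin{equation}\label{eq:qn}
h=K\liminf_{n\to\infty}q_n .
\end{equation}
Put $m=2^d$ and $J=\{0,\dots,m-1\}$. A cube of side $2^n$ has $m^n$
cells.

\subsection{A tree of cubes}
For a word $v=v_1\cdots v_n\in J^n$ put
$$\phi(v)=\sum_{i=1}^nv_im^{-i},\qquad c(v)=2(2m)^n\phi(v),\qquad
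L_n=(4m)^n .$$
If $n\ge1$, let $v^-$ be $v$ without its last letter. The numbers $c(v)$
are integers, and $0\le c(v^-)\le c(v)<L_n$.

A \emph{node} of \emph{level} $n\ge1$ is a pair $\nu=(v,k)$ with
$v\in J^n$ and $1\le k\le L_n$. Its \emph{layer} is $\lambda(\nu)=v_n$.
For $n\ge2$ we use $(v,0)$ as another notation for the node
$(v^-,L_{n-1})$, and we call $\nu^-=(v,k-1)$ the \emph{parent} of
$\nu=(v,k)$. Thus each word $v$ labels a chain of nodes, at the end of
which the tree branches into $m$ chains. A node has at most one child in
each layer. A node $(v,k)$ of level $n$ is \emph{open} if $n\ge2$ and
$\phi(v)<q_n$. Exactly $\lceil q_nm^n\rceil$ words $v\in J^n$ satisfy
this inequality.

We place the tree in $\ZD$. With $H_n=\sum_{1\le i<n}L_i2^i$, let
\begin{equation}\label{eq:pos}
\pos(v,k)=\min\{c(v^-)+k,\,c(v)\}\,e_1+(H_n+k2^n)\,e_d .
\end{equation}
For $k=0$ this formula agrees with the position of $(v^-,L_{n-1})$. So
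for a node $\nu$ of level $n\ge2$,
\begin{equation}\label{eq:step}
\pos(\nu)=\pos(\nu^-)+2^ne_d+\delta(\nu)e_1,\qquad\text{where }
\delta(\nu)\in\{0,1\}.
\end{equation}
To such a node we attach the cube $Q(\nu)=\pos(\nu^-)+[0,2^n)^d$. For
every node we write $b(\nu)=(\pos(\nu),\lambda(\nu))\in\ZD\times J$.

\begin{lem}\label{lem:disjoint}
As $\nu$ ranges over the nodes of one layer, the cubes $Q(\nu)$ are
pairwise disjoint. So are the segments $\pos(\nu)+\{0,\dots,n\}e_1$,
where $n$ is the level of $\nu$.
\end{lem}

\begin{proof}
Nodes with different values of $(n,k)$ are separated by the last
coordinate. Let $v\ne v'$ in $J^n$ have the same last letter. We may
assume that
$\phi(v')-\phi(v)=\phi(v'^-)-\phi(v^-)\ge m^{-(n-1)}$. Then both
$c(v')-c(v)$ and $c(v'^-)-c(v^-)$ are at least $2^n$. By \eqref{eq:pos},
the first coordinates of $\pos(v',k)$ and $\pos(v,k)$ differ by at least
$2^n\ge n+1$, for all $0\le k\le L_n$.
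\end{proof}

Let $\Lambda=J\times\{0,\dots,4m-1\}$. By pairing the $n$ letters of $v$
with the $n$ digits of $k-1$ in base $4m$, we identify the nodes of
level $n$ with the words in $\Lambda^n$.

\subsection{Tracks}
Let $S$ be a finite set of tiles and $\square$ a blank symbol. A
\emph{background} is an arbitrary element $w$ of
$(\{\square\}\cup S^J)^\ZD$. The \emph{sites} of $w$ are the pairs
$(p,j)\in\ZD\times J$ with $w_p\ne\square$, so each site holds one tile.
We call $j$ the layer of the site, and let $\ZD$ translate the first
coordinate.

We call $S$ a set of \emph{track tiles} if it comes with a translation
invariant local rule which defines the following in every background.
\begin{itemize}
\item Each site has a \emph{letter} in $\Lambda\cup\{\#\}$.
\item Some ordered pairs of adjacent sites in the same layer are
\emph{links}. Each site has at most one incoming and one outgoing link,
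and the links form no cycles.
\item Some sites with no incoming link are \emph{starts}, and some sites
with no outgoing link are \emph{ends}. Each start and each end has a
\emph{port}, which is a site at bounded distance from it.
\end{itemize}
The links divide the sites into finite or infinite directed paths,
possibly of a single site, which we call \emph{tracks}. A finite track
leading from a start to an end is \emph{complete}. The ports of its
start and its end are its \emph{entry} and its \emph{exit}.

A site $(p,j)$ is \emph{named} $\nu$ if the letters at
$(p,j),(p+e_1,j),\dots$ begin with the word $\nu\#$, where $\nu$ is a
node. A site has at most one name. The \emph{level} of a site named
$\nu$ is that of $\nu$, and its \emph{origin} is $p-\pos(\nu)$.

The following proposition is proved in section \ref{sec:tiles}.

\begin{prop}\label{prop:tiles}
There are a set of track tiles $S$ and an integer $n_0\ge2$ with the
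following properties.
\begin{enumerate}
\item[(a)] In any background, every complete track is of the form
$(o+Q(\nu))\times\{\lambda(\nu)\}$ for some $o\in\ZD$ and some open node
$\nu$, in such a way that its entry is $o+b(\nu^-)$ and is named
$\nu^-$, and its exit is $o+b(\nu)$ and is named $\nu$.
\item[(b)] There is a background $w^*$ in which, for every open node
$\nu$ of level at least $n_0$, the set $Q(\nu)\times\{\lambda(\nu)\}$ is
a complete track with entry $b(\nu^-)$ and exit $b(\nu)$.
\end{enumerate}
\end{prop}

\subsection{The automaton}
Let $\Gamma$ be a set with $4^K$ elements, and let
$$C=\{\rhd,\lhd\}\cup(\{+,-\}\times\Gamma),\qquad
A=\{\square\}\cup(S\times\Gamma\times C)^J .$$
A configuration in $A^\ZD$ consists of a background and, at each site, a
\emph{mailbox} holding an element of $\Gamma$ and a \emph{traffic
symbol} from $C$. A traffic symbol $(\pm,\gamma)$ is a \emph{courier}
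with \emph{sign} $\pm$ and \emph{load} $\gamma$. A courier of sign $-$
on a start, or of sign $+$ on an end, is said to be \emph{docked} at the
corresponding port.

Let $I$ be the CA which performs the following two operations.
\begin{enumerate}
\item On every link, exchange the pairs of traffic symbols
$$\big((+,\gamma),\ \lhd\big)\ \longleftrightarrow\
\big(\rhd,\ (-,\gamma)\big).$$
\item At every site at which exactly one courier is docked, swap the
content of the mailbox with the load of that courier.
\end{enumerate}
Let $R$ be the CA which changes the sign of every courier, and put
$$T=R\circ I .$$
Neither $I$ nor $R$ changes the background.

The \emph{territory} of a courier is the interval of its track made up
of its own site, the maximal run of $\rhd$ just before it, and the
maximal run of $\lhd$ just after it. Distinct territories are disjoint.

\begin{lem}\label{lem:motion}
The maps $I$ and $R$ are well defined involutions. The map $T$ preserves
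the territories and the traffic symbols outside them. A courier with an
infinite territory visits each site finitely many times. A courier whose
territory is a complete track of $\ell$ sites moves with period $2\ell$.
In each period it is docked once at the entry and, $\ell$ steps later,
once at the exit.
\end{lem}

\begin{proof}
Call $\rhd$ and $(+,\gamma)$ forward symbols, and the others backward
symbols. Operation (1) acts only on links from a forward symbol to a
backward one. Such links are pairwise disjoint, and the operation keeps
each site forward or backward. It is therefore a well defined
involution. It involves a courier of sign $+$ only on a site with an
outgoing link, and one of sign $-$ only on a site with an incoming link.
So it neither affects nor creates docked couriers. Thus (1) and (2) are
commuting involutions, and $I^2=\mathrm{id}$. Clearly $R^2=\mathrm{id}$.

Each exchange in (1) takes place inside a territory. Afterwards that
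interval still consists of a run of $\rhd$, a courier and a run of
$\lhd$. The site following a territory does not hold $\lhd$, and does
not acquire it, since it either lies in no territory or is the first
site of one. The same holds for the preceding site and $\rhd$. Hence
territories are preserved.

Under $T$, a courier advances one site in the direction of its sign if
this keeps it in its territory. Otherwise it stays in place and changes
sign. The remaining assertions follow.
\end{proof}

Note that the motion of the couriers does not depend on their loads or
on the contents of the mailboxes.

\subsection{Entropy estimates}
For a background $w$ and a finite set $O\subset\ZD$, let $E_n(w,O)$ be
the set of pairs $(v,o)\in J^n\times O$ such that $\phi(v)<q_n$ and
$(o+Q(v,1))\times\{v_n\}$ is a track of $w$.

\begin{lem}\label{lem:cut}
Let $\mu$ be an ergodic $T$-invariant measure and $F\subset\ZD$ a finite
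set. Then almost all configurations have the same background $w$, and
there is a finite set $O\subset\ZD$ such that for all large $n$,
$$h_\mu(F,T)\le Km^{-n}|E_n(w,O)| .$$
\end{lem}

\begin{proof}
The background, the territories and the traffic symbols outside them are
described by countably many invariant Borel functions with finitely many
values. So they are constant on a set $Y$ of full measure. By lemma
\ref{lem:motion} and Poincar\'e recurrence, a courier with an infinite
territory would occupy each given site with probability zero. Hence all
territories are finite.

By the ports of a territory we mean the ports of the starts and ends
which it contains. A territory with two ports is a complete track. Let
$U_0$ be the finite set consisting of the sites in $F\times J$ and the
ports of the territories which meet $F\times J$. Let $O$ be the set of
origins of the named sites in $U_0$, and let $n\ge2$ exceed all their
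levels. Put
$$U=U_0\cup\{\text{named sites with origin in $O$ and level less than
$n$}\}.$$
This set is finite, and a named site belongs to it if and only if its
origin is in $O$ and its level is less than $n$. Let $\mathcal T$ be the
finite family of territories which meet $F\times J$ or have a port in
$U$.

Suppose that a territory in $\mathcal T$ has a port outside $U$. Then it
does not meet $F\times J$, so it also has a port in $U$ and is a
complete track. By proposition \ref{prop:tiles}(a), its two ports are
named $\nu^-$ and $\nu$ for an open node $\nu$, and have the same origin
$o$. Since exactly one of them is in $U$, we have $o\in O$, and their
levels are $n-1$ and $n$. Thus $\nu=(v,1)$ with $(v,o)\in E_n(w,O)$. So
there are at most $|E_n(w,O)|$ such territories. Each has $m^n$ sites,
and its courier docks outside $U$ at most $t/(2m^n)+1$ times in $t$
steps.

Every courier which docks in $U$ belongs to $\mathcal T$. The evolution
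of the mailboxes in $U$ and the couriers of $\mathcal T$ is therefore
determined by their initial states and by the loads of these couriers
just after each docking outside $U$. On $Y$, this evolution determines
the history in $F$. So the number of histories of length $t$ is at most
a constant times
$$|\Gamma|^{|E_n(w,O)|\,t/(2m^n)}=2^{Km^{-n}|E_n(w,O)|\,t}.\qedhere$$
\end{proof}

\begin{lem}\label{lem:upper}
$\htop(T)\le h$.
\end{lem}

\begin{proof}
Take $\mu,F,w,O$ as in lemma \ref{lem:cut}, and let $2^n$ exceed the
diameter of $O$. For $v\in J^n$ and distinct $o,o'\in O$, the cubes
$o+Q(v,1)$ and $o'+Q(v,1)$ are distinct and intersect. They cannot both
be tracks in layer $v_n$. So each $v$ occurs at most once in $E_n(w,O)$,
and
$$h_\mu(F,T)\le Km^{-n}\lceil q_nm^n\rceil$$
for all large $n$. Now apply \eqref{eq:qn} and the variational
principle.
\end{proof}

\begin{lem}\label{lem:lower}
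$\htop(T)\ge h$.
\end{lem}

\begin{proof}
Fix $N\ge n_0$ and let $\beta=\inf_{n\ge N}q_n$. By \eqref{eq:qn}, it
suffices to show that $\htop(T)\ge K\beta$.

We use the background $w^*$. For each open node $\nu$ of level
$n\ge N$, make the track of $\nu$ the territory of one courier. Put
$\rhd$ on all other sites. For $\nu=(v,k)$ of level $n$ define
$$\tau_n=\sum_{1\le i<n}L_i(m^i+1),\qquad
\theta(\nu)=\tau_n+(k-1)(m^n+1)+2\sum_{i=1}^nv_im^{i-1}.$$
Choose the initial position and sign of the courier of $\nu$ so that it
is docked at $b(\nu^-)$ at the times congruent to $\theta(\nu)$ modulo
$2m^n$. It is then docked at $b(\nu)$ at the times congruent to
$\theta(\nu)+m^n$.

Only the couriers of $\nu$ and of its children can dock at $b(\nu)$. The
values of $\theta$ at the children are
\begin{align*}
\theta(v,k+1)&=\theta(\nu)+m^n+1&&\text{if }k<L_n,\\
\theta(vj,1)&=\theta(\nu)+m^n+1+2jm^n&&\text{if }k=L_n,\ j\in J.
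\end{align*}
So a node and its children dock there at times of opposite parity, and
different children dock at different residues modulo $2m^{n+1}$. No two
couriers are ever docked at the same site at once, and every docking
results in a swap.

Regard the initial content of each mailbox and each initial load as a
separate \emph{token}. The tokens are moved around in a way which does
not depend on their values, and these values can be chosen freely in
$\Gamma$. Let $F$ be the set of positions of the nodes of level $N-1$.
If $D(t)$ different tokens appear in the mailboxes of $F\times J$ before
time $t$, then $|W(F,t,T)|\ge|\Gamma|^{D(t)}$.

For an integer $z=\sum_{i\ge1}z_im^{i-1}\ge0$ with digits $z_i\in J$,
put $v^n=z_1\cdots z_n$. Call $z$ \emph{good} if
$\sum_iz_im^{-i}<\beta$. In that case all nodes $(v^n,k)$ with $n\ge N$
and $1\le k\le L_n$ are open. Consider the token which is in the mailbox
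$b(v^N,0)$ at time $\tau_N+2z$. We claim that for $n\ge N$ and
$0\le k\le L_n$ it is in the mailbox $b(v^n,k)$ at time
$$\tau_n+k(m^n+1)+2z .$$
Indeed, for $k<L_n$ this time is congruent to $\theta(v^n,k+1)$ modulo
$2m^n$. So the courier of $(v^n,k+1)$ picks the token up, and $m^n+1$
steps later the token is in $b(v^n,k+1)$. The assertion for $(n,L_n)$ is
the same as that for $(n+1,0)$. The claim follows by induction.

This token occupies one of the mailboxes $b(\nu)$ with $\nu$ of level
$N-1$ for the last time at time $\tau_N+2z$. Different good integers
therefore give different tokens. The good integers have density $\beta$,
because for each $r$ the residues of $z$ modulo $m^r$ correspond
bijectively to the intervals $[am^{-r},(a+1)m^{-r})\subset[0,1)$ which
may contain $\sum_iz_im^{-i}$. Hence $D(t)\ge\beta t/2-o(t)$, and
$h(F,T)\ge\frac12\beta\log|\Gamma|=K\beta$.
\end{proof}

We have shown that $T$ is a time-symmetric CA of entropy $h$. To obtain
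the main result it remains to change the alphabet.

\begin{thm}\label{thm:main}
Let $d\ge2$, let $B$ be a finite set with $|B|\ge2$, and let
$h\in[0,\infty]$. The following are equivalent:
\begin{enumerate}
\item $h$ is a $\Sigma_2$ number or $h=\infty$;
\item $h$ is the topological entropy of a time-symmetric CA on $B^\ZD$;
\item $h$ is the topological entropy of a reversible CA on $B^\ZD$;
\item $h$ is the topological entropy of a surjective CA on $B^\ZD$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are trivial, and
$(4)\Rightarrow(1)$ is lemma \ref{lem:necessary}. Assume (1). If $h$ is
finite, let $A,I,R,T$ be as above. If $h=\infty$, take instead
$A=\{\square\}\cup\{0,1\}^2$. Let $R$ swap the two bits of each
non-blank cell, and let $I$ swap the second bit of $p$ with the first
bit of $p+e_1$ whenever neither cell is blank. In the absence of blanks,
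$T=R\circ I$ shifts the two bits by $\pm e_1$, so it has infinite
entropy.

Assume $0,1\in B$. Choose $r\ge1$ with $2^r\ge|A|$ and consider the
binary words $110u_10u_20\cdots u_r0$, of length $\ell=2r+3$. They end
with $0$ and contain $11$ only at the beginning. So two occurrences of
such words can overlap only if they coincide. Turn each word into a
pattern on $[0,\ell)^d$ as follows: for $i=2,\dots,d$ in turn, replace
the symbols $0$ and $1$ by two fixed distinct words of the family,
written in direction $e_i$. Occurrences of these patterns also overlap
only if they coincide. Indeed, a common line in direction $e_d$ shows
that their offset has last coordinate $0$. The $(d-1)$-dimensional
patterns then agree on their overlap, and we conclude by induction.
Assign a different such pattern, called a \emph{block}, to each element
of $A\setminus\{\square\}$.

For $a\in[0,\ell)^d$ define $\pi_a:B^\ZD\to A^\ZD$ by letting
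$(\pi_ay)_p$ be the symbol whose block appears in $y$ on
$a+\ell p+[0,\ell)^d$, or $\square$ if there is none. Let $\tilde I$
rewrite the blocks of $y$ according to the configurations $I(\pi_ay)$,
and leave all other cells unchanged. This makes sense because blocks are
disjoint and $I$ preserves the set of blank cells. No new block is
created, since it would have to overlap a rewritten one. So $\tilde I$
is a CA with $\pi_a\tilde I=I\pi_a$ for all $a$, and it is an
involution. Define $\tilde R$ in the same way, and let
$\tilde T=\tilde R\circ\tilde I$. As $\pi_0$ is onto,
$\htop(\tilde T)\ge\htop(T)=h$.

For the reverse inequality let $h$ be finite. Let $\mu$ be an ergodic
$\tilde T$-invariant measure and $\tilde F\subset\ZD$ a finite set. The
history of $y$ in $\tilde F$ is determined by $y_{\tilde F}$ and by the
histories of the $\pi_ay$ in some finite set $F$. Apply lemma
\ref{lem:cut} to each of the ergodic measures $\pi_a\mu$. We get
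backgrounds $w_a$ and finite sets $O_a$ such that for all large $n$,
$$h_\mu(\tilde F,\tilde T)\le Km^{-n}\sum_a|E_n(w_a,O_a)| .$$
Suppose that $(v,o)\in E_n(w_a,O_a)$ and $(v,o')\in E_n(w_{a'},O_{a'})$.
In almost every $y$, the cube
$$a+\ell\,(o+\pos(v,0))+[0,\ell2^n)^d$$
is tiled by blocks with corners in $a+\ell\ZD$, and likewise for $a'$
and $o'$. The offset between the two cubes is bounded independently of
$n$ and $v$, so they intersect when $n$ is large. Distinct blocks are
disjoint, hence $a=a'$, and then $o=o'$ as in lemma \ref{lem:upper}. So
the sum above is at most $\lceil q_nm^n\rceil$ for large $n$. By
\eqref{eq:qn} and the variational principle, $\htop(\tilde T)\le h$.
\end{proof}

\section{\label{sec:tiles}Tiles which compute their position}

In this section we prove proposition \ref{prop:tiles}. Every tile
carries a letter from $\Lambda\cup\{\#\}$. Independently of its letter,
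a tile is either \emph{idle} or carries the finitely many further fields
described below. A site is \emph{valid} if it is not idle and passes the
local tests (V1)--(V5). A test fails if it needs to read a cell which is
blank, or a field which is absent.

\subsection{Paths which fill boxes}
A non-idle tile has \emph{parameters} $(i,\delta)\in J\times\{0,1\}$ and
\emph{marks} $a_1,\dots,a_d\in\{\mf,\mo,\me,\ml\}$. The mark $a_r$ says
whether the $r$-th coordinate of the site within its box is first, odd,
even or last. The \emph{legal} pairs of marks are $\mf\mo$, $\mf\ml$,
$\me\mo$, $\me\ml$ and $\mo\me$.

\begin{enumerate}
\item[(V1)] For each $r$ with $a_r(\xi)\ne\ml$, the site $\xi+e_r$ has
the same parameters as $\xi$ and the same marks $a_t$ for $t\ne r$, and
the pair $a_r(\xi)a_r(\xi+e_r)$ is legal. For each $r$ with
$a_r(\xi)\ne\mf$, the same holds for the two sites $\xi-e_r$ and $\xi$.
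\end{enumerate}

The links follow the reflected Gray code. At a non-idle site, let
$\varepsilon_r=1$ if the number of $t>r$ with $a_t\in\{\mo,\ml\}$ is
even, and $\varepsilon_r=-1$ otherwise. Say that axis $r$ is
\emph{fresh} if $(\varepsilon_r,a_r)$ is $(1,\mf)$ or $(-1,\ml)$, and
\emph{exhausted} if it is $(1,\ml)$ or $(-1,\mf)$. If $r$ is the least
axis not exhausted at $\xi$, we link $\xi$ to $\xi+\varepsilon_re_r$,
provided both sites are valid.

A valid site $(p,j)$ with parameters $(i,\delta)$ is a start if all axes
are fresh, that is, if its marks are $(\mf,\dots,\mf)$. Its port is then
$(p,i)$. It is an end if all axes are exhausted, that is, if its marks
are $(\mf,\dots,\mf,\ml)$. Its port is then $(p+e_d+\delta e_1,j)$.

A link along axis $r$ changes only the mark $a_r$. It reverses
$\varepsilon_t$ for $t<r$ and preserves $\varepsilon_t$ for $t\ge r$. At
its head, therefore, $r$ is the least axis which is not fresh. It
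follows that a site has at most one incoming link, and a start has none.
There are no cycles, because all steps along the highest axis used by a
path have the same direction.

A \emph{standard $r$-box} is a set of sites
$\xi+[0,s_1)\times\dots\times[0,s_r)\times\{0\}^{d-r}$ on which each
mark $a_t$ with $t\le r$ depends only on the $t$-th coordinate, and
spells a word of the form $\mf(\mo\me)^*\ml$ along it. Such a box is
recovered from any of its sites by following the marks along each axis.
So two standard $r$-boxes which meet are equal.

\begin{lem}\label{lem:box}
Every complete track is a standard $d$-box. Conversely, a standard
$d$-box consisting of valid sites is a complete track.
\end{lem}

\begin{proof}
Call a maximal subpath of a complete track which uses only the axes
$1,\dots,r$ an $r$-segment. These axes are all fresh at its first site
and all exhausted at its last site. We show by induction that every
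$r$-segment is a standard $r$-box. This is trivial for $r=0$.

An $r$-segment is a sequence of $(r-1)$-segments $P_1,\dots,P_s$, joined
by equal steps $\varepsilon_re_r$. All sites of $P_k$ satisfy (V1). So
for $k<s$ the set $P_k+\varepsilon_re_r$ is a standard $(r-1)$-box with
the same marks $a_1,\dots,a_{r-1}$ as $P_k$. It meets $P_{k+1}$, and
hence equals it. The mark $a_r$ is constant on each $P_k$ and passes
from fresh to exhausted through legal pairs. This completes the
induction, and the case $r=d$ is the first assertion.

In a standard $d$-box of valid sites, the path from the start stays in
the box and can stop only at an end. It is thus a complete track. By the
first assertion it is a standard $d$-box, so it is the whole box.
\end{proof}

\subsection{The computation inside a box}
Fix a deterministic Turing machine $M$ with one tape, infinite to the
right, and with blank symbol $\#$. It has an initial state for each
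$(i,\delta,j)\in J\times\{0,1\}\times J$, and its input is a node
$\kappa$, written as a word over $\Lambda$. It accepts if and only if
$\lambda(\kappa)=i$ and $\kappa$ has an open child $\nu$ with
$\lambda(\nu)=j$ and $\delta(\nu)=\delta$. In that case its final tape
is $\nu\#\#\cdots$. We let a halting configuration repeat forever.

The machine needs only the number $q_n$, for $n$ the level of $\nu$, and
arithmetic on integers with $O(n)$ digits. We can therefore take it to
run in polynomial time. Choose $n_0\ge2$ such that for every $n\ge n_0$,
it halts in fewer than $2^n$ steps on all inputs of length at most $n$.

The \emph{front face} of a box consists of its sites with $a_r=\mf$ for
$1<r<d$. Its rows run in direction $e_1$ and its columns in direction
$e_d$. A site can tell from its marks whether it lies on the front face,
and whether it is in the top or bottom row, or in the first or last
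column. Each of the following requirements is thus a local test. We
state them for sites in layer $j$ with parameters $(i,\delta)$.

\begin{enumerate}
\item[(V2)] \emph{Diagonals.} For each $r<d$ there is a bit $D_r$, which
is $1$ at a site with marks $(\mf,\dots,\mf)$. If $D_r(\xi)=1$, then
either both of $a_r(\xi),a_d(\xi)$ equal $\ml$, or neither does and
$D_r(\xi+e_r+e_d)=1$.

\item[(V3)] \emph{Computation.} Each site of the front face holds a tape
symbol of $M$, and possibly the head with its state. The bottom row
holds a non-empty word over $\Lambda$ followed by one or more symbols
$\#$. It has a single head, in the first column and in the initial state
$(i,\delta,j)$. Each further row is obtained from the row below by one
step of $M$. Any state in the top row is accepting.

\item[(V4)] \emph{Names.} Let $(p,j)$ be a site of the front face which
is in the first column, or whose left neighbor has a tape symbol other
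than $\#$. If it is in the bottom row, its tape symbol equals the letter
at $(p,i)$. If it is in the top row, its tape symbol equals the letter
at $(p+e_d+\delta e_1,j)$.

\item[(V5)] \emph{Size.} Each site of the front face has a flag,
constant along columns. In the top row the flag is raised exactly where
the tape symbol is not $\#$. Each flagged site holds a binary digit and
a carry bit. The digits are all $0$ in the bottom row and all $1$ in the
top row. The carry bits check that the number in each row is one more
than the number in the row below, without overflow.
\end{enumerate}

Test (V4) reads the port of every start and every end, so ports never
lie over blank cells. We have therefore defined a set of track tiles.
Apart from the letters read in (V4), the tests at the sites of a
standard $d$-box involve only the fields of that box.

\subsection{Verifying the two properties}

\begin{proof}[Proof of proposition \ref{prop:tiles}]
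(a) By lemma \ref{lem:box}, a complete track is a standard $d$-box in
some layer $j$, and by (V1) its parameters $(i,\delta)$ are constant. By
(V2) it is a cube $p+[0,s)^d$. Its entry is $(p,i)$ and its exit is
$(p+se_d+\delta e_1,j)$.

By (V3), the front face shows the first $s-1$ steps of $M$ on some input
$\kappa$. In that time the head cannot leave the first $s$ tape cells,
so it appears in the top row, and $M$ accepts. Hence the top row holds
an open node $\nu$ with $\nu^-=\kappa$, $\lambda(\nu^-)=i$,
$\lambda(\nu)=j$ and $\delta(\nu)=\delta$. Let $n$ be the level of
$\nu$. By (V5) the rows count from $0$ to $2^n-1$, so $s=2^n$. In
particular $s>n$, and the top row contains the word $\nu\#$. By (V4) the
entry is named $\nu^-$ and the exit is named $\nu$. Put
$o=p-\pos(\nu^-)$. Then the cube is $o+Q(\nu)$, the entry is
$o+b(\nu^-)$, and by \eqref{eq:step} the exit is $o+b(\nu)$.

(b) The background $w^*$ has no blank cells. For every node $\nu$, write
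the letters $\nu\#$ in direction $e_1$ starting from $b(\nu)$, and give
all remaining sites the letter $\#$. For every open node $\nu$ of level
$n\ge n_0$, make $Q(\nu)\times\{\lambda(\nu)\}$ a standard $d$-box with
parameters $(\lambda(\nu^-),\delta(\nu))$. Fill in its diagonals, its
counter, and the computation of $M$ on $\nu^-$, which fits by the choice
of $n_0$. Let all other sites be idle. By lemma \ref{lem:disjoint} these
instructions do not conflict. Every site of these boxes is valid, and by
lemma \ref{lem:box} and \eqref{eq:step} they are complete tracks with
the required ports.
\end{proof}

The proof of theorem \ref{thm:main} is now complete.

\section{\label{sec:groups}Finite entropy over other groups}

The last question in \cite{Mey} asks for a finitely generated group over
which every CA has zero or infinite entropy. Finite groups are trivial
examples, since over them the entropy is always zero. We show that there
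are no others. The proof combines a spreading state \cite{Kar92} with
the coding of a Lipschitz function by its increments, as in \cite{Coh}.
No claim of surjectivity is made here.

\begin{prop}\label{prop:groups}
Over every infinite finitely generated group $\GG$ there is a CA with
topological entropy $\log2$.
\end{prop}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set, with a fixed
ordering, and let $\rho$ be the left-invariant word metric. The state of
a cell $g$ is either $\bot$ or a tuple $(\ell_g,x_g^{-1},x_g^0,x_g^1)$.
Here the $x_g^i$ are bits, and $\ell_g:\Sigma\to\{-1,0,1\}$ takes the
value $1$ at least once. Let $g^+=g\gamma$ for the first $\gamma$ with
$\ell_g(\gamma)=1$. Call $g$ \emph{consistent} if no cell of
$\{g\}\cup g\Sigma$ is in state $\bot$ and
$$x^0_{g\gamma}=x_g^{\ell_g(\gamma)}\qquad\text{for all }
\gamma\in\Sigma .$$
The CA $T$ gives a consistent cell the state
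$(\ell_g,x_g^0,x_g^1,x^1_{g^+})$, and any other cell the state $\bot$.

For the lower bound, choose $g_n$ with $\rho(1,g_n)\to\infty$. Along a
subsequence, the functions $g\mapsto\rho(1,g_n)-\rho(g,g_n)$ converge
pointwise to some $f:\GG\to\ZZ$ with $f(1)=0$. The increments
$\ell_g(\gamma)=f(g\gamma)-f(g)$ lie in $\{-1,0,1\}$. For each $g$ one
of them equals $1$, because every $g\ne g_n$ has a neighbor closer to
$g_n$. Given $u\in\{0,1\}^\ZZ$, put $x_g^i=u_{f(g)+i}$. All cells are
then consistent, and $T$ acts on these configurations by shifting $u$.
Hence $h(\{1\},T)\ge\log2$.

For the upper bound let $\mu$ be ergodic, and let $Z_g$ be the event
that $g$ is in state $\bot$. We have $Z_g\subset T^{-1}Z_{g'}$ for all
$g'\in\{g\}\cup g\Sigma$. So up to null sets the events $Z_g$ are
invariant and all equal. Either $\mu$ is the point mass on the
configuration $\bot^\GG$, or almost surely every cell is consistent at
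all times.

In the second case, let $y_g(t)$ be the bit $x_g^0$ at time $t$. For
$t\ge1$ the three bits of $g$ are $y_g(t-1),y_g(t),y_g(t+1)$, and
consistency gives $y_{g\gamma}(t)=y_g(t+\ell_g(\gamma))$. Let $F$ be the
ball of radius $r$ about $1$. For $g\in F$ and $t\ge r$ we get
$y_g(t)=y_1(t+c_g)$, where $|c_g|\le r$ and $c_g$ depends only on the
functions $\ell_{g'}$ with $g'\in F$. A history in $F$ of length $t$ is
therefore determined by its first $r+1$ terms and by
$y_1(0),\dots,y_1(t+r)$. There are $O(2^t)$ such histories, so
$h_\mu(F,T)\le\log2$.
\end{proof}

\section{\label{sec:questions}Concluding remarks and questions}

Our construction needs an unbounded number of couriers working side by
side, and so it does not apply in dimension one. That case of the
problem from \cite{GZ} is not settled here.

\begin{question}
Which numbers are topological entropies of reversible $\ZZ$-CA?
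\end{question}

Theorem \ref{thm:main} and proposition \ref{prop:groups} answer the
first and the third of the three questions at the end of \cite{Mey}. We
have not answered the second, which asks for a surjective $\ZZ^2$-CA of
finite topological entropy whose entropy for the uniform Bernoulli
measure is positive.

Finally, the proof of proposition \ref{prop:groups} depends on the
spreading state, while that of theorem \ref{thm:main} uses the geometry
of cubes. We do not know how far the two results can be combined.

\begin{question}
Which infinite finitely generated groups carry a reversible CA of finite
positive entropy? Does the free group on two generators carry one?
\end{question}

\end{document}
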